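\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\I}{{\cal I}}
\numberwithin{equation}{section}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{remark}[theorem]{\bf Remark}
\newenvironment{proof}{{\sc Proof.}}{\hfill $\Box$\medskip}

\begin{document}
\title{\bf The centered maximal operator on functions with bounded $p$-variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the centered Hardy--Littlewood maximal operator on the line is
bounded in Wiener's $p$-variation for every $1<p<\infty$, and that for none of
these $p$ is it bounded with constant one. The proof rests on an estimate of
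the local maxima created by the operator in terms of the valleys that it
fills. Both results extend to a class of $\Phi$-variations in the sense of
Young.
\end{abstract}

\section{Introduction}

This paper deals with the regularity of the centered Hardy--Littlewood maximal
function
\[
Mf(x)=\sup_{r>0}\frac1{2r}\int_{x-r}^{x+r}|f(y)|\,dy,\quad x\in\R,
\]
measured by the $p$-variation in the sense of Wiener,
\[
V_p(f)=\sup_{x_0<\dots<x_N}\Big(\sum_{k=1}^N|f(x_k)-f(x_{k-1})|^p\Big)^{1/p}.
\]
Kinnunen \cite{ki} showed that $M$ is bounded on $W^{1,p}$, $p>1$, and
Haj\l asz and Onninen \cite{ho} asked about the endpoint $p=1$. On the line,
the uncentered operator was treated by Tanaka \cite{ta} and by Aldaz and
P\'erez L\'azaro \cite{ap}, who proved that it does not increase the total
variation. The centered operator is harder, because $Mf$ may have local maxima
at points where it lies strictly above $f$. Kurka \cite{ku} proved that
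\begin{equation}\label{eq1.1}
V_1(Mf)\leq C\,V_1(f)
\end{equation}
with a large absolute constant. It is conjectured that one can take $C=1$ (see
\cite{bchp,ku}). This has been confirmed for indicator functions and for some
other special classes in \cite{bw,hks}. Related operators and other
generalized variations are studied, e.g., in \cite{bl,cs,ra}.

As far as we know, it has not been decided whether $M$ preserves the class of
functions with $V_p(f)<\infty$ when $p>1$. These functions may have jumps and
may be nowhere differentiable, so the bounds for $\|(Mf)'\|_{L^p}$ in
\cite{ki,lmp} do not apply. Real interpolation between (\ref{eq1.1}) and the
supremum norm (cf.\ \cite{bp}) gives $V_{p'}(Mf)<\infty$ only for $p'>p$. The
method of \cite{ku} meets an obstacle as well. It adds up oscillations of $f$
over overlapping intervals of all sizes, and the sum of the $p$-th powers of
such oscillations is not controlled by $V_p(f)$. For instance, it diverges for
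the function $\sum_{k\geq1}2^{-k/p}\cos(2^kx)$ on $[0,2\pi]$, which has
bounded $p$-variation.

We settle the question for all $1<p<\infty$. We show that
\begin{equation}\label{eq1.2}
V_p(Mf)\leq C_p\,V_p(f)\quad\mbox{for every }f:\R\to\R,
\end{equation}
and that there is a nonnegative step function $f$, depending on $p$, with
\begin{equation}\label{eq1.3}
V_p(Mf)>V_p(f).
\end{equation}
Thus Kurka's theorem extends to the whole Wiener scale, whereas the conjectured
sharp form of it is false at every exponent $1<p<\infty$. Our results do not
decide the conjecture for $p=1$, and our constant $C_p$ is unbounded as
$p\downarrow1$.

We proceed as follows.

Section 2 contains the key estimate. We call a local maximum of $Mf$ which
stands well above the nearby values of $f$ an island. We show that every
island, and every pair of islands, forces $Mf$ to fill some valleys of $f$ of
a definite area. A packing argument then bounds the heights of all islands by
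the variation of $f$ on the union of the filled valleys. The interval which
produces an island never lies inside this union, and this fact prevents an
oscillation of $f$ from being counted at all scales.

In Section 3 we write $Mf$ as a running maximum of $f$ constrained to stay below
$Mf$, plus a remainder made of islands. This yields (\ref{eq1.2}) and its
analogue for $\Phi$-variation.

In Section 4 we construct the example (\ref{eq1.3}) and apply the results of
Section 3 to the discrete maximal operator and to Brownian paths. Two
elementary lemmas are proved in the Appendix.

Our notation is as follows. Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is a
convex function with $\Phi(0)=0$ and $\Phi(s)>0$ for $s>0$. Such a function is
continuous, increasing and superadditive. We put
\[
v_\Phi(f)=\sup_{x_0<\dots<x_N}\sum_{k=1}^N\Phi(|f(x_k)-f(x_{k-1})|),
\]
and we write $v_\Phi(f)_J$ if the points are restricted to an interval $J$. If
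$v_\Phi(f)<\infty$, then $f$ is bounded and has one-sided limits everywhere, so
it is measurable (see \cite{dn} for the general theory). We will use the
condition
\begin{enumerate}
\item[(H)] there is $q\in(1,2]$ such that $\Phi(\kappa s)\leq\kappa^q\Phi(s)$
for all $\kappa\in[0,1]$, $s\geq0$.
\end{enumerate}
The function $\Phi(s)=s^p$, $p>1$, satisfies (H) with $q=\min(p,2)$. A dyadic
number is a number $2^k$, $k\in\Z$, and a dyadic interval of length $L$ is an
interval $[iL,(i+1)L)$, $i\in\Z$. The length of $J$ is denoted by $|J|$, and
$s_+=\max(s,0)$.

\section{An estimate for the islands of the maximal function}

In this section $f\not\equiv0$ is nonnegative, continuous and compactly
supported, $v_\Phi(f)<\infty$, and $g=Mf$. Then $g$ is continuous and strictly
positive, $f\leq g\leq\max f$, and $g(x)\to0$ as $|x|\to\infty$. For
$\tau\in\R$ set
\[
G_\tau(y)=\int_0^y(f(z)-\tau)\,dz.
\]
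By the definition of $M$,
\begin{equation}\label{eq2.1}
g(m)\leq\tau\quad\Longrightarrow\quad G_\tau(m+s)\leq G_\tau(m-s),\quad s\geq0.
\end{equation}

\begin{definition}\label{def1}
Let $\delta>0$. A $\delta$-island is a triple $m^-<c<m^+$ such that, with
$\tau=g(c)-\delta$,
\[
g(m^-)\leq\tau,\qquad g(m^+)\leq\tau,\qquad f\leq\tau\ \mbox{ on }[m^-,m^+].
\]
Its width is $\ell=m^+-m^-$. Two islands are disjoint if their intervals
$(m^-,m^+)$ are disjoint.
\end{definition}

Islands are a variant of the essential peaks of \cite{ku}. For an island we
have $g(c)>f(c)\geq0$, so the supremum defining $g(c)$ is attained at some
$r\in(0,\infty)$. We fix such an $r$ and put $a=c-r$, $b=c+r$. Then
\begin{equation}\label{eq2.2}
G_\tau(b)-G_\tau(a)=2r\delta.
\end{equation}
The main result of this section reads as follows.

\begin{theorem}\label{thm1}
Assume \mbox{\rm(H)}. For each $n\in\Z$ let $\I_n$ be a finite family of
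pairwise disjoint $2^n$-islands. Then
\[
\sum_{n\in\Z}\#\I_n\;\Phi(2^n/5)\leq\frac{2^{14}}{(q-1)^2}\,v_\Phi(f).
\]
\end{theorem}

We prepare the proof with four lemmas. For $\Delta>0$, a {\em $\Delta$-zigzag}
is a quadruple $y_0\leq y_1\leq y_2\leq y_3$ such that, for some $\tau\in\R$,
\[
G_\tau(y_1)-G_\tau(y_0)\geq\Delta,\quad G_\tau(y_1)-G_\tau(y_2)\geq\Delta,\quad
G_\tau(y_3)-G_\tau(y_2)\geq\Delta.
\]
Islands and zigzags are preserved by the reflection $x\mapsto-x$. The first
lemma uses the comparison of intervals with a common endpoint from
\cite[Section 2]{ku}.

\begin{lemma}\label{lem1}
For every $\delta$-island we have $a<m^-$ and $m^+<b$. Moreover, the points
$a,\ 2m^+-b,\ 2m^--a,\ b$ form a $2r\delta$-zigzag for $G_\tau$.
\end{lemma}
\begin{proof}
The function $G=G_\tau$ is nonincreasing on $[m^-,m^+]$. By (\ref{eq2.2}),
$[a,b]$ is not contained in this interval, and by symmetry we may assume that
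$a<m^-$. Put $y_2=2m^--a$. Then $m^-<y_2<b$, and $G(y_2)\leq G(a)<G(b)$ by
(\ref{eq2.1}). Hence $b>m^+$. Put $y_1=2m^+-b$. Then $a<y_1<m^+$, and
(\ref{eq2.1}), (\ref{eq2.2}) give
\[
G(y_1)\geq G(b)=G(a)+2r\delta\geq G(y_2)+2r\delta.
\]
If $y_2\leq y_1$, both points would lie in $[m^-,m^+]$, which contradicts
$G(y_1)>G(y_2)$. Thus $y_1<y_2$, and the last display contains the three
required inequalities.
\end{proof}

If two islands are produced by almost the same interval $[a,b]$, then a zigzag
of comparable size can be found in a much shorter interval.

\begin{lemma}\label{lem2}
Consider two $\delta$-islands, indexed by $1$ and $2$, with $m_1^+\leq m_2^-$.
Let $\Delta=2\delta\min(r_1,r_2)$ and $\ell=\max(\ell_1,\ell_2)$. Then there is
a $\Delta$-zigzag contained in $[a_1,a_2+2\ell]$ or in $[b_1-2\ell,b_2]$.
\end{lemma}
\begin{proof}
The statement is invariant under reflection, so we may assume that
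$\tau_1\geq\tau_2$. Put
\[
G=G_{\tau_2},\quad m=m_2^-,\quad u=2m_1^--a_1,\quad v=2m_2^+-b_2,
\]
and write $y^*=2m-y$. Then $b_1-2\ell\leq u<b_1$ and $a_2<v\leq a_2+2\ell$.
Since $G-G_{\tau_1}$ is nondecreasing, (\ref{eq2.2}) and Lemma \ref{lem1} yield
\[
G(b_1)-G(u)\geq\Delta,\qquad G(v)-G(a_2)\geq\Delta,\qquad
G(b_i)-G(a_i)\geq\Delta,\quad i=1,2.
\]
We have $a_1,a_2<m<b_2$, so by (\ref{eq2.1}),
\[
G(a_1^*)\leq G(a_1),\qquad G(a_2^*)\leq G(a_2),\qquad G(b_2^*)\geq G(b_2).
\]
Finally, $c_1<m<c_2$ implies that $b_1<a_1^*$, $a_1<b_1^*$, $a_2^*<b_2$ and
$b_2^*<a_2$.

{\em Case 1: $G(a_1)\leq G(a_2)$.} If $a_1^*<b_2$, then $u,b_1,a_1^*,b_2$ is a
$\Delta$-zigzag, because
\[
G(a_1^*)\leq G(a_1)\leq\min(G(b_1),G(b_2))-\Delta.
\]
Otherwise $a_1\leq b_2^*$, and $a_1,b_2^*,a_2,v$ is a $\Delta$-zigzag, because
\[
G(b_2^*)\geq G(b_2)\geq\max(G(a_1),G(a_2))+\Delta.
\]

{\em Case 2: $G(a_1)>G(a_2)$.} If $b_1<a_2^*$, then $u,b_1,a_2^*,b_2$ is a
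$\Delta$-zigzag, because
\[
G(a_2^*)\leq G(a_2)\leq\min(G(b_1),G(b_2))-\Delta.
\]
Otherwise $b_1\geq a_2^*>m$. Then $b_1^*\leq a_2$, and by (\ref{eq2.1}),
\[
G(b_1^*)\geq G(b_1)\geq\max(G(a_1),G(a_2))+\Delta.
\]
Hence $a_1,b_1^*,a_2,v$ is a $\Delta$-zigzag.
\end{proof}

A {\em valley} of level $t$ is a bounded component of the open set $\{f<t\}$.
At both of its endpoints $f$ equals $t$. The valley is {\em filled} if
$g\geq t$ on it. Any two valleys are nested or disjoint. Let $\Omega$ be the
union of all filled valleys. This is a bounded open set. Put
$D(x)=\mbox{\rm dist}(x,\R\setminus\Omega)$ and, for $L>0$,
\[
\theta_L(x)=\sup\{t-f(x):\ x\mbox{ lies in a filled valley of level $t$ and
length at most $L$}\},
\]
where $\sup\emptyset=0$. The function $\theta_L$ is lower semicontinuous,
vanishes outside $\Omega$ and is nondecreasing in $L$.

For every island we have
\begin{equation}\label{eq2.3}
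[a,b]\not\subset\Omega.
\end{equation}
Indeed, otherwise $[a,b]$ would be covered by finitely many filled valleys.
Since these are nested or disjoint, a single one, of level $t$ say, would
contain $[a,b]$. Then $g(c)\geq t$, while the average of $f$ over $[a,b]$,
which equals $g(c)$, would be smaller than $t$.

\begin{lemma}\label{lem3}
If an interval $J$ with $|J|\leq L$ contains a $\Delta$-zigzag, then
$\int_J\theta_L(x)\,dx\geq\Delta$.
\end{lemma}
\begin{proof}
Let $y_0,\dots,y_3$ be the zigzag and $\tau$ its level. Replace $y_0$ by the
last point before $y_1$ at which $G_\tau=G_\tau(y_1)-\Delta$, and $y_3$ by the
first point after $y_2$ at which $G_\tau=G_\tau(y_2)+\Delta$. Then
\begin{equation}\label{eq2.4}
G_\tau\geq G_\tau(y_0)\ \mbox{ on }[y_0,y_1],\qquad
G_\tau\leq G_\tau(y_3)\ \mbox{ on }[y_2,y_3].
\end{equation}
In particular $f(y_0)\geq\tau$ and $f(y_3)\geq\tau$. Since
$\int_{y_1}^{y_2}(\tau-f)\geq\Delta$, there is $t\leq\tau$ such that
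\[
\int_{y_0}^{y_3}(t-f)_+=\Delta.
\]
We claim that
\begin{equation}\label{eq2.5}
G_t(y_0)\leq G_t(y)\leq G_t(y_3),\quad y\in[y_0,y_3].
\end{equation}
For $y\leq y_1$ the first inequality follows from (\ref{eq2.4}) and
$t\leq\tau$. For $y>y_1$ we have
\[
G_t(y)-G_t(y_0)\geq\Delta-\int_{y_1}^y(t-f)_+\geq0.
\]
The second inequality is symmetric to the first.

Let $x\in(y_0,y_3)$. One of the intervals $[y_0,2x-y_0]$, $[2x-y_3,y_3]$ is
contained in $[y_0,y_3]$. It is centered at $x$, and by (\ref{eq2.5}) the
average of $f$ over it is at least $t$. Hence $g\geq t$ on $(y_0,y_3)$. As
$f(y_0),f(y_3)\geq t$, every component of $\{f<t\}$ which meets $(y_0,y_3)$
is contained in $(y_0,y_3)$. It is therefore a filled valley of length at most
$L$. Thus $\theta_L\geq(t-f)_+$ on $(y_0,y_3)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem4}
For every integer $j\geq0$,
\[
S_j:=\sum_{L\ {\rm dyadic}}\frac1L\int_{\{D\leq2^jL\}}\Phi(\theta_L(x))\,dx
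\leq2(j+3)\,v_\Phi(f).
\]
\end{lemma}
\begin{proof}
The function $\varphi(y)=v_\Phi(f)_{(-\infty,y]}$ is nondecreasing, and
$\Phi(|f(z)-f(y)|)\leq\varphi(z)-\varphi(y)$ for $y<z$. Let $\mu$ be its
Lebesgue--Stieltjes measure. Then $\mu(\R)\leq v_\Phi(f)$. Approximating $y$
and $z$ from inside and using the continuity of $f$, we get
\begin{equation}\label{eq2.6}
\Phi(|f(z)-f(y)|)\leq\mu((y,z)),\quad y<z.
\end{equation}

Let $W=(\alpha,\beta)$ be a component of $\Omega$ and let $x$ lie in its left
half, so that $D(x)=x-\alpha$. Suppose that $x$ belongs to a filled valley of
level $t$ and length at most $L$, with right endpoint $z$. Then
$t-f(x)=f(z)-f(x)$ and $(x,z)\subset(x,x+L)\cap W$. By (\ref{eq2.6}),
\[
\Phi(\theta_L(x))\leq\mu((x,x+L)\cap W).
\]
For $y\in W$, the set of $x\in(\alpha,\alpha+2^jL]$ with $x<y<x+L$ has measure
at most $\min(y-\alpha,L)$, and it is empty unless $L>2^{-j-1}(y-\alpha)$. By
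Fubini's theorem, the contribution of the left half of $W$ to $S_j$ is at most
\[
\int_W\ \sum_{L>2^{-j-1}(y-\alpha)}\min\Big(\frac{y-\alpha}L,1\Big)\,d\mu(y)
\leq(j+3)\,\mu(W).
\]
Here $j+1$ dyadic numbers $L$ in the sum are not greater than $y-\alpha$, and
the remaining terms add up to at most $2$. The right half is treated
symmetrically. Summing over $W$ gives the lemma.
\end{proof}

{\sc Proof of Theorem \ref{thm1}.}
{\em Step 1.} We assign to each island $I\in\I_n$ two dyadic numbers $L\leq R$
and a dyadic interval $Q$ of length $L$.

Define $R=R(I)$ by $R\leq r<2R$. Call a dyadic number $L\leq R$ admissible for
$I$ if there is another island $I'\in\I_n$ with $R(I')=R$ and
\[
\max(|a-a'|,|b-b'|,\ell,\ell')\leq L.
\]
Let $L=L(I)$ be the smallest admissible number, and put $L=R$ if there is none.
In the first case apply Lemma \ref{lem2} to $I$ and $I'$, and in the second
apply Lemma \ref{lem1} to $I$. In both cases we obtain an endpoint
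$e\in\{a,b\}$ and a $2^{n+1}R$-zigzag which lies in an interval of length at
most $4L$ contained in $[e-4L,e+4L]$.

Let $Q=Q(I)$ be the dyadic interval of length $L$ containing $e$, and let $Q^*$
be the concentric closed interval of length $9L$. By Lemma \ref{lem3},
\begin{equation}\label{eq2.7}
2^n\leq\frac1{2R}\int_{Q^*}\theta_{4L}(x)\,dx.
\end{equation}
Every point of $Q^*$ is within $5L$ of $e$, and $b-a<4R$. So by (\ref{eq2.3}),
\begin{equation}\label{eq2.8}
D\leq9R\quad\mbox{on }Q^*.
\end{equation}

{\em Step 2.} We show that, for given $n,R,L,Q$, at most $42R/L$ islands of
$\I_n$ are assigned the data $R,L,Q$.

By Lemma \ref{lem1}, the intervals $(m^-,m^+)$ of these islands lie within
distance $4R$ of $Q$, hence in an interval of length $9R$. As they are
disjoint, at most $18R/L$ of them have width $\ell>L/2$.

Any two of the remaining islands satisfy $\max(|a-a'|,|b-b'|)>L/2$, since $L/2$
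is not admissible for them. One coordinate of the point $(a,b)$ belongs to $Q$,
and $2R\leq b-a<4R$. Hence these points lie in two rectangles with sides $L$
and $3R$. The rectangles can be covered by $24R/L$ squares of side $L/2$, and
each square contains at most one of the points. This proves the claim.

{\em Step 3.} Fix data $R,L,Q$ which are assigned to some island, and let
$\bar\theta$ be the average of $\theta_{4L}$ over $Q^*$. By (\ref{eq2.7}), all
$n$ for which these data occur satisfy $2^n/5\leq(L/R)\bar\theta$. Since
$\Phi(s/2)\leq\Phi(s)/2$, the sum of $\Phi(2^n/5)$ over such $n$ is at most
$2\Phi((L/R)\bar\theta)$. By Step 2, (H) and Jensen's inequality, the islands
with these data contribute at most
\[
\frac{84R}L\,\Phi\Big(\frac LR\,\bar\theta\Big)\leq
84\Big(\frac LR\Big)^{q-1}\frac1{9L}\int_{Q^*}\Phi(\theta_{4L}(x))\,dx
\]
to the sum in the theorem. For fixed $L$, almost every point belongs to nine of
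the intervals $Q^*$. Write $R=2^jL$, $j\geq0$, and note that
$9R\leq2^{j+2}\cdot4L$. Summing over $Q$, $L$ and $j$, and using (\ref{eq2.8})
and Lemma \ref{lem4}, we obtain
\[
\sum_n\#\I_n\,\Phi(2^n/5)\leq336\sum_{j\geq0}2^{-j(q-1)}S_{j+2}
\leq672\,v_\Phi(f)\sum_{j\geq0}(j+5)2^{-j(q-1)}.
\]
The last series is at most $5(1-2^{1-q})^{-2}\leq20(q-1)^{-2}$, and
$672\cdot20<2^{14}$. \hfill$\Box$

\section{Boundedness of the maximal operator in $\Phi$-variation}

\begin{theorem}\label{thm2}
Assume \mbox{\rm(H)}. For every $f:\R\to\R$ with $v_\Phi(f)<\infty$,
\[
v_\Phi\Big(\frac{Mf}{11}\Big)\leq\frac{2^{17}}{(q-1)^2}\,v_\Phi(f).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lemA2}, it suffices to prove the inequality with $2^{15}$ in place
of $2^{17}$ for $f$ as in Section 2. Let $g=Mf$ and let $g[x,y]$ denote the
minimum of $g$ on the closed interval with endpoints $x$ and $y$. Define
\[
h(x)=\max_{y\in\R}\min(f(y),g[x,y]),\qquad w=g-h.
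\]
In mathematical morphology $h$ is known as the reconstruction of $f$ under $g$
(see \cite{vi}). The maximum is attained, $h>0$ and $f\leq h\leq g$. From
$g[x,y]\geq\min(g[x,x'],g[x',y])$ we get
\begin{equation}\label{eq3.1}
h(x)\geq\min(h(x'),g[x,x']),\quad x,x'\in\R.
\end{equation}

{\em Step 1.} We show that $v_\Phi(h)\leq v_\Phi(f)$. The idea is to move the
peaks of a partition to points where the maximum defining $h$ is attained. This
device is used for running suprema in \cite[proof of Theorem 2.1]{fs}.

Take $x_0<\dots<x_N$. Since $\Phi$ is superadditive, we may delete points,
without decreasing $\sum_k\Phi(|h(x_k)-h(x_{k-1})|)$, until the increments of
$h$ are nonzero and alternate in sign. Let $x_k$ be a point at which $h$ is
larger than at its neighbours, and choose $y_k$ with
$h(x_k)=\min(f(y_k),g[x_k,y_k])$. A neighbour $x'$ of $x_k$ cannot lie in the
closed interval with endpoints $x_k$ and $y_k$. Otherwise
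$g[x',y_k]\geq g[x_k,y_k]$, and so $h(x')\geq h(x_k)$.

Hence replacing every such $x_k$ by $y_k$ preserves the order of the points. We
have $f(y_k)\geq h(x_k)$, and $f\leq h$ at the points which were not moved. So
the increments of $f$ along the new sequence are at least as large in absolute
value as those of $h$ along the old one.

{\em Step 2.} Let $0<\delta\leq w(c)$ and $\tau=g(c)-\delta$. Then
$\tau\geq h(c)>0$, so the component $(m^-,m^+)$ of $\{g>\tau\}$ containing $c$
is bounded. We show that $m^-<c<m^+$ is a $\delta$-island and that
\begin{equation}\label{eq3.2}
w>w(c)-\delta\quad\mbox{on }(m^-,m^+).
\end{equation}
For $x\in(m^-,m^+)$ we have $g[x,c]>\tau\geq h(c)$. By (\ref{eq3.1}),
\[
h(x)\geq h(c)\geq\min(h(x),g[x,c]),
\]
which forces $h(x)=h(c)$. Therefore $f(x)\leq h(c)\leq\tau$ and
$w(x)>\tau-h(c)=w(c)-\delta$. Since $f$ is continuous and $g(m^\pm)=\tau$, both
assertions follow.

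{\em Step 3.} We estimate the variation of $w$. Let $f$ attain its maximum at
$y^*$. As $g$ is positive and tends to $0$ at infinity, there are arbitrarily
distant points $x$, on both sides of $y^*$, with $g(x)=g[x,y^*]$. At these
points $h(x)=g(x)$. Hence, in estimating $v_\Phi(w/10)$, it is enough to
consider sequences $x_0<\dots<x_N$ with $w(x_0)=w(x_N)=0$.

Apply Lemma \ref{lemA1} to $z_k=w(x_k)$ and to the convex function
$s\mapsto\Phi(s/10)$. We get
\[
\sum_{k=1}^N\Phi\Big(\frac{|w(x_k)-w(x_{k-1})|}{10}\Big)\leq
2\sum_{n\in\Z}\nu(2^n)\,\Phi(2^n/5).
\]
For given $n$, let $k_0<i_1<k_1<\dots<i_\nu<k_\nu$ be indices which realize
$\nu=\nu(2^n)$. By Step 2, each $c=x_{i_j}$ is the middle point of a
$2^n$-island. By (\ref{eq3.2}), the interval of this island is contained in
$(x_{k_{j-1}},x_{k_j})$. We thus have $\nu(2^n)$ pairwise disjoint
$2^n$-islands, and Theorem \ref{thm1} gives
\[
v_\Phi(w/10)\leq2^{15}(q-1)^{-2}v_\Phi(f).
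\]
Finally, by convexity and Step 1,
\[
v_\Phi(g/11)\leq\frac1{11}\,v_\Phi(h)+\frac{10}{11}\,v_\Phi(w/10)
\leq2^{15}(q-1)^{-2}v_\Phi(f).
\]
\end{proof}

\begin{corollary}\label{cor1}
For $1<p<\infty$ the estimate (\ref{eq1.2}) holds with
\[
C_p=11\Big(\frac{2^{17}}{\min(p-1,1)^2}\Big)^{1/p}.
\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm2} with $\Phi(s)=s^p$ and $q=\min(p,2)$.
\end{proof}

\begin{remark}\label{rem1}
{\rm The uncentered maximal function $\tilde Mf$ has no islands. Indeed, an
interval containing $c$ on which the average of $f$ exceeds $\tau$ can contain
neither $m^-$ nor $m^+$, and $f\leq\tau$ between these points. This is in
essence the observation behind the result of \cite{ap}. Hence, for $f$ as in
Section 2 and $g=\tilde Mf$, Step 2 gives $w=0$, and Step 1 gives
$v_\Phi(\tilde Mf)\leq v_\Phi(f)$.}
\end{remark}

\section{Failure of the constant one and applications}

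In contrast with Remark \ref{rem1}, the centered operator can increase
$\Phi$-variation. In the example below an island is produced by small
oscillations of $f$. These oscillations are placed inside two very long
increments of $f$, where $v_\Phi(f)$ does not register them.

\begin{theorem}\label{thm3}
Suppose that $\Phi(s)/s\to\infty$ as $s\to\infty$. Then there is a nonnegative,
compactly supported step function $f$ such that $v_\Phi(Mf)>v_\Phi(f)$. In
particular, (\ref{eq1.3}) holds for every $1<p<\infty$.
\end{theorem}
\begin{proof}
Let $\omega=\ind_{[0,1)}-\ind_{[-1,0)}$ and
$\psi(x)=\omega(x+5)+\omega(x-3)+\omega(x-7)$. With $T(y)=(1-|y|)_+$, a
primitive of $\psi$ is
\[
\Psi(y)=-T(y+5)-T(y-3)-T(y-7).
\]
For $s\geq0$ we have
\[
\Psi(-1+s)-\Psi(-1-s)=-T(s-8),\qquad\Psi(1+s)-\Psi(1-s)=-T(s-2).
\]
So all averages of $\psi$ over intervals centered at $-1$ or at $1$ are
nonpositive. On the other hand, the average of $\psi$ over $[-5,5]$ is $1/10$.

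Since $\Phi$ is convex and superlinear, we can fix $H\geq1$ such that
\begin{equation}\label{eq4.1}
\Phi(H+3)-\Phi(H+1)\geq10\,\Phi(4).
\end{equation}
For $0<\varepsilon<1/60$ put $E=[-2,-2+\varepsilon)\cup[2-\varepsilon,2)$ and
\[
f=(H+\psi+3\cdot\ind_E)\,\ind_{[-6,8)}.
\]

{\em Step 1.} On $[-6,8)$ the function $f$ takes successively the eleven values
\[
H-1,\ H+1,\ H,\ H+3,\ H,\ H+3,\ H-1,\ H+1,\ H,\ H-1,\ H+1.
\]
In computing $v_\Phi(f)$ we may assume that the sequence of points begins to the
left of $-6$, ends to the right of $8$, and has at most one point in each
interval of constancy. If the first and the last of its points in $[-6,8)$ both
belong to $E$, then the corresponding sum is at most $2\Phi(H+3)+2\Phi(3)$.
Otherwise the sum is at most $\Phi(H+3)+\Phi(H+1)+10\Phi(4)$. By (\ref{eq4.1}),
\begin{equation}\label{eq4.2}
v_\Phi(f)\leq2\Phi(H+3)+2\Phi(3).
\end{equation}

{\em Step 2.} We have $0\leq f\leq H+\psi+3\cdot\ind_E$ on $\R$. An interval
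centered at $\pm1$ which meets $E$ has length at least $1$. Hence
$Mf(\pm1)\leq H+6\varepsilon$. Also $Mf(0)\geq H+1/10$, and $Mf=H+3$ in the
interior of $E$.

Evaluate $Mf$ at a point tending to $-\infty$, at an interior point of the left
part of $E$, at $-1,0,1$, at an interior point of the right part of $E$, and at
a point tending to $+\infty$. Since $Mf$ vanishes at infinity, we obtain
\[
v_\Phi(Mf)\geq2\Phi(H+3)+2\Phi(3-6\varepsilon)+2\Phi(1/10-6\varepsilon).
\]
For small $\varepsilon$ this exceeds the right-hand side of (\ref{eq4.2}).
\end{proof}

For $\Phi(s)=s^2$ one can take $H=38$ and $\varepsilon=10^{-4}$.

We now turn to the discrete operator
\[
M_\Z f(n)=\max\Big(|f(n)|,\ \sup_{k\geq1}\frac1{2k+1}\sum_{|i|\leq k}|f(n+i)|\Big),
\quad n\in\Z,
\]
for which the analogue of (\ref{eq1.1}) is due to Temur \cite{te}. The
$\Phi$-variation of a function on $\Z$ is defined by means of increasing
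sequences of integers.

\begin{corollary}\label{cor2}
Theorem \ref{thm2} and Corollary \ref{cor1} hold for $M_\Z$ with the same
constants.
\end{corollary}
\begin{proof}
We pass to a function on the line, as in \cite{bw}. Let $F=f(n)$ on
$[n-1/2,n+1/2)$, $n\in\Z$. Then $v_\Phi(F)=v_\Phi(f)$. The average of $|F|$ over
$[n-r,n+r]$ is constant for $r\leq1/2$ and is a monotone function of $r$ between
consecutive half-integers. Hence $MF(n)=M_\Z f(n)$, and we apply Theorem
\ref{thm2} to $F$.
\end{proof}

Because Theorem \ref{thm2} involves no loss in $\Phi$, it also preserves the
exact variation of Brownian paths.

\begin{corollary}\label{cor3}
Let $B$ be a standard Brownian motion on $[0,1]$, extended by zero to $\R$, and
let
\[
\Phi(s)=\int_0^s\frac{u\,du}{\log\log(e^e+1/u)}.
\]
Then $v_\Phi(MB)<\infty$ almost surely.
\end{corollary}
\begin{proof}
The function $\Phi$ is convex and satisfies (H) with $q=2$, and
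$\Phi(11s)\leq C\Phi(s)$ for some constant $C$. Near zero it is comparable to
$s^2/\log\log(1/s)$. By Taylor's theorem \cite{tay}, Brownian paths on $[0,1]$
almost surely have bounded variation with respect to the latter function. Thus
$v_\Phi(B)<\infty$ almost surely, and Theorem \ref{thm2} applies.
\end{proof}

\section{Appendix}

The first lemma is proved by the familiar procedure of cancelling the smallest
oscillation. For related descriptions of $p$-variation see \cite{pi}.

\begin{lemma}\label{lemA1}
Let $z_0,\dots,z_N\geq0$ and $z_0=z_N=0$. For $\delta>0$ let $\nu(\delta)$ be
the largest $\nu\geq0$ for which there are indices
$k_0<i_1<k_1<\dots<i_\nu<k_\nu$ with
\[
z_{i_j}-\max(z_{k_{j-1}},z_{k_j})\geq\delta,\quad j=1,\dots,\nu.
\]
Then
\[
\sum_{k=1}^N\Phi(|z_k-z_{k-1}|)\leq2\sum_{n\in\Z}\nu(2^n)\,\Phi(2^{n+1}).
\]
\end{lemma}
\begin{proof}
Passing to a subsequence does not increase $\nu(\delta)$. Deleting a term which
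lies between its neighbours does not decrease the left-hand side. Leaving aside
the zero sequence, we may therefore assume that $N=2K$ and
$0=z_0<z_1>z_2<\dots>z_{2K}=0$.

We show by induction on $K$ that there are $0<\delta_1\leq\dots\leq\delta_K$,
with $\delta_1$ the smallest absolute increment of the sequence, such that
\begin{equation}\label{eq5.1}
\sum_k\Phi(|z_k-z_{k-1}|)\leq2\sum_{i=1}^K\Phi(\delta_i),\qquad
\nu(\delta_i)\geq K-i+1.
\end{equation}
For $K=1$ this is clear. Let $K\geq2$. Obviously $\nu(\delta_1)\geq K$. Since the
terms are nonnegative, the first absolute increment is at least the second, and
the last one is at least the one before it. Hence there are three consecutive
absolute increments $A,\delta_1,C$.

Delete the two terms which form the middle increment. The new sequence is of the
same type, with $K-1$ in place of $K$, and the three increments are replaced by
the single increment $A+C-\delta_1\geq\delta_1$. By convexity,
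\[
\Phi(A)+\Phi(C)\leq\Phi(A+C-\delta_1)+\Phi(\delta_1).
\]
So the sum decreases by at most $2\Phi(\delta_1)$. The induction hypothesis
provides $\delta_2,\dots,\delta_K$, and (\ref{eq5.1}) follows.

By (\ref{eq5.1}), at most $\nu(2^n)$ of the numbers $\delta_i$ belong to
$[2^n,2^{n+1})$. This proves the lemma.
\end{proof}

\begin{lemma}\label{lemA2}
Let $\lambda,C>0$. Suppose that $v_\Phi(\lambda Mf)\leq Cv_\Phi(f)$ for all
nonnegative, continuous, compactly supported $f$ with $v_\Phi(f)<\infty$. Then
$v_\Phi(\lambda Mf)\leq3Cv_\Phi(f)$ for all $f$ with $v_\Phi(f)<\infty$.
\end{lemma}
\begin{proof}
We use twice the fact that $v_\Phi$ is lower semicontinuous under pointwise
convergence.

First let $f$ be nonnegative and compactly supported. Put
$u_r=\frac1{2r}\ind_{[-r,r]}$ and $f_\varepsilon=f*u_\varepsilon$. The function
$f_\varepsilon$ is nonnegative, continuous and compactly supported, and
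$v_\Phi(f_\varepsilon)\leq v_\Phi(f)$ by Jensen's inequality. The kernel
$u_r*u_\varepsilon$ is even, nonincreasing on $[0,\infty)$ and has integral one,
so it is an average of the kernels $u_s$, $s>0$. Hence $Mf_\varepsilon\leq Mf$.
Since $f*u_r$ is continuous, $f_\varepsilon*u_r\to f*u_r$ pointwise as
$\varepsilon\to0$, for every $r>0$. Consequently $Mf_\varepsilon\to Mf$
pointwise, and $v_\Phi(\lambda Mf)\leq Cv_\Phi(f)$.

Now let $f$ be arbitrary. Replacing $f$ by $|f|-\inf|f|$ changes $Mf$ by a
constant and does not increase $v_\Phi(f)$. So we may assume that $f\geq0$ and
$\inf f=0$, in which case $\Phi(\sup f)\leq v_\Phi(f)$. The functions
$f^n=f\,\ind_{[-n,n]}$ satisfy
\[
v_\Phi(f^n)\leq v_\Phi(f)+2\Phi(\sup f)\leq3v_\Phi(f),
\]
and $Mf^n$ increases to $Mf$ pointwise. It remains to apply the first part to
$f^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ap} J. M. Aldaz and J. P\'erez L\'azaro, Functions of bounded
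variation, the derivative of the one dimensional maximal function, and
applications to inequalities, Trans. Amer. Math. Soc. 359 (2007), 2443--2461.

\bibitem{bl} S. Barza and M. Lind, A new variational characterization of Sobolev
spaces, J. Geom. Anal. 25 (2015), 2185--2195.

\bibitem{bp} J. Bergh and J. Peetre, On the spaces $V_p$ $(0<p\leq\infty)$,
Boll. Un. Mat. Ital. (4) 10 (1974), 632--648.

\bibitem{bw} C. Bilz and J. Weigt, The one-dimensional centred maximal function
diminishes the variation of indicator functions, arXiv:2107.12404.

\bibitem{bchp} J. Bober, E. Carneiro, K. Hughes and L. B. Pierce, On a discrete
version of Tanaka's theorem for maximal functions, Proc. Amer. Math. Soc. 140
(2012), 1669--1680.

\bibitem{cs} E. Carneiro and B. F. Svaiter, On the variation of maximal
operators of convolution type, J. Funct. Anal. 265 (2013), 837--865.

\bibitem{dn} R. M. Dudley and R. Norvai\v sa, Concrete Functional Calculus,
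Springer, New York, 2011.

\bibitem{fs} A. Falkowski and L. S\l omi\'nski, SDEs with constraints driven by
processes with bounded $p$-variation, arXiv:1405.3853.

\bibitem{hks} P. Hagelstein, D. Kosz and K. Stempak, Variation of the
one-dimensional centered maximal operator on simple functions with gaps between
pieces, arXiv:2407.06734.

\bibitem{ho} P. Haj\l asz and J. Onninen, On boundedness of maximal functions in
Sobolev spaces, Ann. Acad. Sci. Fenn. Math. 29 (2004), 167--176.

\bibitem{ki} J. Kinnunen, The Hardy--Littlewood maximal function of a Sobolev
function, Israel J. Math. 100 (1997), 117--124.

\bibitem{ku} O. Kurka, On the variation of the Hardy--Littlewood maximal
function, Ann. Acad. Sci. Fenn. Math. 40 (2015), 109--133.

\bibitem{lmp} S.-Y. Liao, J. Madrid and E. A. Palsson, Sharp derivative
inequalities for maximal functions, arXiv:2610.39178.

\bibitem{pi} J. Picard, A tree approach to $p$-variation and to integration,
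Ann. Probab. 36 (2008), 2235--2279.

\bibitem{ra} J. P. G. Ramos, Sharp total variation results for maximal
functions, Ann. Acad. Sci. Fenn. Math. 44 (2019), 41--64.

\bibitem{ta} H. Tanaka, A remark on the derivative of the one-dimensional
Hardy--Littlewood maximal function, Bull. Austral. Math. Soc. 65 (2002),
253--258.

\bibitem{tay} S. J. Taylor, Exact asymptotic estimates of Brownian path
variation, Duke Math. J. 39 (1972), 219--241.

\bibitem{te} F. Temur, On regularity of the discrete Hardy--Littlewood maximal
function, arXiv:1303.3993.

\bibitem{vi} L. Vincent, Morphological grayscale reconstruction in image
analysis: applications and efficient algorithms, IEEE Trans. Image Process. 2
(1993), 176--201.

\end{thebibliography}
\end{document}
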